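\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\renewcommand\H{\mathrm{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\Dg{\mathbf{Dg}}
\newcommand\per{\mathrm{per}}
\newcommand\fd{\mathrm{fd}}
\newcommand\co{\mathrm{co}}
\newcommand\coMod{\mathrm{coMod}}
\newcommand\FDVect{\mathrm{FDVect}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Sym{\mathrm{Sym}}
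\newcommand\Tot{\mathrm{Tot}}
\newcommand\oL{\mathbf{L}}

\begin{document}

\title[Tannaka duality for monoidal dg categories]{Tannaka duality for monoidal dg categories: $t$-structures and strict Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rigid monoidal dg category with a bounded $t$-structure and a conservative $t$-exact monoidal fibre functor is a derived category of comodules over a non-negatively graded dg Hopf algebra. The field is arbitrary and no semisimplicity is assumed. The monoidal structure need not be symmetric and need only be given up to coherent homotopy, but the Hopf algebra is strict. This extends a theorem of Pridham on strict symmetric monoidal dg categories in characteristic $0$.
\end{abstract}

\maketitle

\section*{Introduction}

Classical Tannaka duality needs no assumption on the characteristic and no symmetry. An exact faithful monoidal functor from a rigid abelian category to finite-dimensional vector spaces identifies that category with the finite-dimensional comodules over a Hopf algebra (\cite{JS}, \cite[Theorem 5.4.1]{EGNO}). Modular representations and quantum groups are covered on the same footing as algebraic groups in characteristic $0$.

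Pridham \cite{P1} attached to a fibre functor $\omega$ on a dg category $\cA$ the Hochschild coalgebra $\omega^{\vee}\ten^{\oL}_{\cA}\omega$, and then brought in $t$-structures in \cite{P2}. Suppose that $\H^{<0}\cA=0$, that $\H^0\cA$ is semisimple abelian, and that $\omega$ has cohomology in degree $0$. Then \cite[Corollary 2.19]{P2} gives a model for this coalgebra in non-negative degrees. For faithful $\omega$, its coderived category is the derived category of $\cA$ \cite[Propositions 2.7 and 2.9]{P2}. If the field has characteristic $0$ and $\cA$ is a rigid tensor dg category in the strict symmetric sense, the model is a commutative dg Hopf algebra \cite[Corollary 2.29]{P2}.

That Hopf algebra is a bar construction relative to a semisimple tensor subcategory. The method is therefore unavailable when tensor products of simple objects fail to be semisimple, as for $\mathrm{SL}_2$ in characteristic $p$ or for quantum groups at roots of unity. The original Hochschild complex is no substitute. It has terms in negative degrees, and truncating them is incompatible with the product. It seldom has an antipode \cite[\S 1.3.1]{P1}. When $\omega$ is monoidal only up to quasi-isomorphism, it is merely a homotopy monoid in dg coalgebras, and \cite[\S 1.3.2]{P1} warns that the two structures cannot usually be made strict together.

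Our main result, Theorem \ref{main}, shows that rigidity and a $t$-structure overcome all three difficulties. Take any field $k$, a rigid monoidal triangulated dg category $\cT$ with a bounded $t$-structure, and a conservative $t$-exact monoidal functor $\omega\colon\cT\to\per(k)$. The monoidal structures are only required to be homotopy coherent. Then there is a strict dg Hopf algebra $N$ in non-negative degrees with monoidal equivalences
\[
\cT\simeq\cD_{\fd}(N),\qquad \cD(\cT)\simeq\cD^{\co}(N).
\]
The theorem also allows $\omega$ to have a kernel, and its hypotheses are necessary as well as sufficient. It has a version without monoidal structures, and it gives a commutative $N$ for symmetric $\cT$ in characteristic $0$, so it contains the results of \cite{P2} quoted above (\S\ref{cfpridham}). Example \ref{charp} shows that the commutative version is false in every positive characteristic.

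Section \ref{background} collects background. The new construction is in Section \ref{models}, where Theorem \ref{rectify} replaces a homotopy monoid $C$ in dg coalgebras with a strict non-negatively graded Hopf algebra. We alternately truncate the coalgebra and freely restore the product. The point is to do this relative to the ordinary Hopf algebra $H=\H^0C$. Truncation respects the action of $H$, and the fundamental theorem of Hopf modules supplies the flatness over $H$ that semisimplicity would otherwise provide. Section \ref{hearts} applies this to hearts of $t$-structures.

Other derived forms of Tannaka duality, such as \cite{DAG8,Wal,Iwa}, concern symmetric monoidal categories, and produce stacks or homotopy coherent Hopf algebras. Nuiten and To\"en \cite{NT}, followed by Mundinger and Sahai \cite{MS}, work in arbitrary characteristic by adding derived symmetric powers to a symmetric monoidal structure. For Hopf algebras in $\infty$-categories without commutativity, see \cite{JFR}. Petersen, Roca i Lucio and Yalin \cite{PRY} rectify homotopy coherent coalgebras to coalgebras over a cofibrant operad, so in the associative case to $A_\infty$-coalgebras. To our knowledge, strict non-negatively graded Hopf algebras have not previously been obtained in the generality of Theorem \ref{main}(2). The comonadicity argument of \S\ref{comonadic} is of a standard kind, going back to Lurie, and we claim no novelty for it.

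\subsection*{Notational conventions}

Throughout, $k$ is an arbitrary field and $\ten=\ten_k$. Complexes are cochain complexes, and $\tau^{\ge0}M=M/(M^{<0}+dM^{-1})$. We write $\cD(k)$ for the derived $\infty$-category, $\per(k)$ for the dg category of finite-dimensional complexes, and $\FDVect\subset\per(k)$ for the complexes concentrated in degree $0$.

The terms dg coalgebra, dg bialgebra and dg Hopf algebra always refer to strict structures. Antipodes are required to be bijective, and rigid means having left and right duals.

The letter $\cO$ denotes either the associative operad or, only when $k$ has characteristic $0$, the commutative operad. Accordingly, $\cO$-monoidal means monoidal or symmetric monoidal.

\section{Background}\label{background}

\subsection{Conventions for monoidal dg categories}

For a small dg category $\cA$, write $\cA(X,Y)$ for the complex of morphisms from $X$ to $Y$. Write $\cD(\cA)$ for the derived $\infty$-category of right $\cA$-modules and $\per(\cA)$ for its compact objects. We call $\cA$ triangulated if $\cA\simeq\per(\cA)$.

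\begin{definition}
Let $\Dg$ be the symmetric monoidal $\infty$-category obtained from small dg categories by inverting quasi-equivalences. An $\cO$-monoidal dg category is an $\cO$-algebra in $\Dg$, and an $\cO$-monoidal dg functor is a morphism of such algebras.
\end{definition}

Triangulated dg categories are equivalent to small idempotent-complete $k$-linear stable $\infty$-categories \cite{Coh,Don}. This correspondence respects tensor products, because $\cA\mapsto\cD(\cA)$ is symmetric monoidal, and we use it freely. Thus the definition covers strict monoidal dg categories, their quotients by tensor ideals, and lax monoidal dg functors whose structure maps are quasi-isomorphisms.

We also use the universal property of monoidal localisation \cite[Appendix A]{NS}. If $\ten$ preserves a class of weak equivalences, then lax symmetric monoidal functors inverting them descend to the localisation, as do monoidal transformations between such functors.

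\begin{definition}
Let $\cP$ be the category of pairs $(\cK,\omega)$, with $\cK$ a small dg category and $\omega\colon\cK\to\FDVect$ a dg functor. A morphism is a dg functor $F$ together with an isomorphism $\omega\cong\omega'F$. The tensor product is $(\cK\ten\cK',\omega\ten\omega')$. Let $\cP_\infty$ be the localisation at the morphisms for which $F$ is a quasi-equivalence.
\end{definition}

\begin{lemma}\label{slice}
There is a symmetric monoidal equivalence $\cP_\infty\simeq\Dg_{/\FDVect}$.
\end{lemma}
\begin{proof}
The category $\cP$ is the slice, over the commutative algebra $\FDVect$, of the $(2,1)$-category of dg categories, dg functors and natural isomorphisms. This gives the symmetric monoidal functor. Replacing $\cK$ with the equivalent dg category of triples $(X,V,V\cong\omega X)$ turns every morphism of $\cP$ into one commuting strictly with $\omega$. Hence $\cP$ has the same localisation as the strict slice category. Every dg category is fibrant, so that localisation is $\Dg_{/\FDVect}$ by \cite[Corollary 7.6.13]{Cis}.
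\end{proof}

\subsection{Comodules}

For a coalgebra $C$ in $\cD(k)$, write $\coMod(C)$ for the $\infty$-category of right $C$-comodules in $\cD(k)$. Write $\coMod^{\ge0}(C)$ and $\coMod^{\fd}(C)$ for the comodules whose total cohomology is respectively non-negatively graded and finite-dimensional.

Pairs $(C,M)$ of a coalgebra and a comodule form a symmetric monoidal cocartesian fibration over coalgebras. An arrow is cocartesian exactly when it is an equivalence on the complex $M$ (dual to \cite[\S4.2.3]{HA}). So $\coMod(-)$ is a lax symmetric monoidal functor, as in \cite{JFR}. In particular, if $C$ is an $\cO$-algebra in coalgebras, then $\coMod(C)$ and its forgetful functor are $k$-linear and $\cO$-monoidal.

For a dg coalgebra $N$, let $\cD(N)$ and $\cD^{\co}(N)$ be the derived and coderived $\infty$-categories of dg $N$-comodules. Let $\cD^+(N)$ be the derived $\infty$-category of dg comodules which are bounded below. We need three results of Positselski \cite[4.4, 5.5 and Theorem 4.3.1]{Pos}.
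\begin{enumerate}
\item[(a)] The forgetful functor $\cD^{\co}(N)\to\cD(k)$ has right adjoint $V\mapsto V\ten N$.
\item[(b)] The finite-dimensional dg comodules are compact generators of $\cD^{\co}(N)$.
\item[(c)] If $N$ is non-negatively graded, then $\cD^+(N)$ is a full subcategory of $\cD^{\co}(N)$.
\end{enumerate}
If $N$ is a dg bialgebra, then $\ten$ preserves coacyclic comodules. So $\cD^{\co}(N)$ and the natural functor $\cD^{\co}(N)\to\coMod(N)$ are monoidal, and they are symmetric monoidal if $N$ is commutative.

\begin{definition}
For a non-negatively graded dg coalgebra $N$, let $\cD_{\fd}(N)\subset\cD^+(N)$ consist of the objects with finite-dimensional total cohomology.
\end{definition}

\begin{lemma}\label{fdlemma}
The category $\cD_{\fd}(N)$ has a bounded $t$-structure for which the forgetful functor is $t$-exact and conservative. It is the category of compact objects in $\cD^{\co}(N)$. If $N$ is a dg Hopf algebra, then $\cD_{\fd}(N)$ is rigid.
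\end{lemma}
\begin{proof}
Since $N^{<0}=0$, the good truncations $\tau^{\le n}M$ of a dg comodule are subcomodules. They define a $t$-structure on $\cD^+(N)$, just as for complexes over an abelian category, and it restricts to a bounded one on $\cD_{\fd}(N)$. The heart of the latter consists of the finite-dimensional comodules over the subcoalgebra $\H^0N\subset N$.

Thus $\cD_{\fd}(N)$ is generated by finite-dimensional dg comodules and contains them all. It is idempotent-complete because its $t$-structure is bounded \cite{LC}, so (b) and (c) identify it with the compact objects. If $N$ is a dg Hopf algebra, then $\H^0N$ is a Hopf algebra. So objects of the heart have duals, and hence so do their shifts and iterated cones.
\end{proof}

\subsection{The Hochschild coalgebra}

We recall the construction of \cite[\S 1]{P1}. For $(\cK,\omega)\in\cP$ and a right $\cK$-module $M$, let $B(M,\cK,\omega)\simeq M\ten^{\oL}_{\cK}\omega$ be the normalised total complex of
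\[
n\mapsto\bigoplus_{X_0,\ldots,X_n}M(X_n)\ten\cK(X_{n-1},X_n)\ten\cdots\ten\cK(X_0,X_1)\ten\omega X_0 .
\]
Set $C(\cK,\omega):=B(\omega^{\vee},\cK,\omega)$. Cutting a word at $X_i$ and inserting the identity element of $\omega X_i\ten(\omega X_i)^{\vee}$ makes $C(\cK,\omega)$ a dg coalgebra, and $B(M,\cK,\omega)$ a right comodule over it.

The shuffle maps
\[
B(M,\cK,\omega)\ten B(M',\cK',\omega')\to B(M\boxtimes M',\cK\ten\cK',\omega\ten\omega')
\]
are quasi-isomorphisms, and are associative, symmetric and unital. They are compatible with cutting words, since cutting a shuffle amounts to cutting both of its constituents (see \cite[\S1.3.1]{P1}). Hence $C$ induces a symmetric monoidal functor from $\cP_\infty$ to coalgebras in $\cD(k)$.

\begin{proposition}\label{phi}
For an $\cO$-algebra $(\cK,\omega)$ in $\cP_\infty$, the functor $B(-,\cK,\omega)$ induces a $k$-linear $\cO$-monoidal functor $\Phi\colon\cD(\cK)\to\coMod(C(\cK,\omega))$ lifting $\omega$.
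\end{proposition}
\begin{proof}
Triples $(\cK,\omega,M)$ with $M$ cofibrant form a symmetric monoidal cocartesian fibration over $\cP$. Its cocartesian arrows are given by extension of scalars $M\to F_!M$. By the properties of the shuffle maps, sending a triple to $(C(\cK,\omega),B(M,\cK,\omega))$ is a symmetric monoidal functor to pairs of a coalgebra and a comodule in $\cD(k)$. This functor preserves cocartesian arrows, because $M\ten^{\oL}_{\cK}\omega\simeq F_!M\ten^{\oL}_{\cK'}\omega'$.

Straightening and inverting quasi-isomorphisms of modules gives a monoidal transformation $\cD(\cK)\to\coMod(C(\cK,\omega))$ between lax symmetric monoidal functors on $\cP$. Both functors invert weak equivalences, so the transformation descends to $\cP_\infty$. At the unit it is the identity of $\cD(k)$, so it is $\cD(k)$-linear. Now evaluate it on the given $\cO$-algebra. Compatibility with $\omega$ comes from the monoidal augmentation $B(M,\cK,\omega)\to M\ten_{\cK}\omega$.
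\end{proof}

\section{Non-negatively graded models for Hopf algebras}\label{models}

\subsection{Admissible coalgebras}

\begin{definition}
Say that a dg coalgebra $D$ is admissible if it has an exhaustive filtration $F_0\subset F_1\subset\cdots$ by subcomplexes such that $\Delta F_r\subset\sum_{i+j=r}F_i\ten F_j$ and $F_0$ is concentrated in degree $0$. Write $\cS$ for the category of admissible dg coalgebras, and $\cS_\infty$ for its localisation at quasi-isomorphisms.
\end{definition}

The coalgebras $C(\cK,\omega)$ are admissible, via the filtration by word length. Admissibility passes to dg subcoalgebras, quotients, direct sums and tensor products. So colimits in $\cS$ are computed on underlying complexes. An $\cO$-algebra in $\cS$ is an admissible dg bialgebra (commutative if $\cO$ is), and colimits of these are computed on underlying dg algebras.

If $W\in\cS$ is non-negatively graded, then $F_0$ consists of cocycles and so lies in $H:=\H^0W\subset W$. It follows that the filtration
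\begin{equation}\label{wedge}
F^H_rW:=\ker\bigl(W\to(W/H)^{\ten(r+1)}\bigr),
\end{equation}
defined by iterated comultiplication, is exhaustive. It is a coalgebra filtration by \cite[Theorem 9.1.6]{Swe}. Thus the non-negatively graded admissible coalgebras are exactly the ind-conilpotent extensions of their $\H^0$, which are the coalgebras of \cite[Definition 2.1]{P2}.

The following is a variant of the model structure of Getzler and Goerss \cite{GG}.

\begin{proposition}\label{model}
There is a combinatorial symmetric monoidal model structure on $\cS$ whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms. Hence $\cS_\infty$ is presentably symmetric monoidal, and the forgetful functor $\cS_\infty\to\cD(k)$ is symmetric monoidal, conservative and colimit-preserving.
\end{proposition}
\begin{proof}
Every dg coalgebra is the union of its finite-dimensional dg subcoalgebras, so $\cS$ is locally finitely presentable. Let $I$ be the set of injections between finite-dimensional objects. Any injection is a transfinite composite of maps $X\to X+Z=X\sqcup_{X\cap Z}Z$ with $Z$ finite-dimensional. So $I$ generates precisely the injections.

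We check the conditions of Smith's theorem \cite[Theorem 1.7]{Bek}. Quasi-isomorphisms form an accessible, accessibly embedded class, closed under retracts and satisfying two-out-of-three. Injective quasi-isomorphisms are closed under pushouts and transfinite composition. Finally, suppose that $f\colon X\to Y$ has the right lifting property for injections. Then it has a section $s$. The coalgebra $J$ of normalised chains on an interval is admissible, and lifting against $X\oplus X\to X\ten J$ gives a chain homotopy from $sf$ to the identity. So $f$ is a quasi-isomorphism.

The tensor product preserves colimits in each variable, and the pushout-product axiom is checked on underlying complexes. The forgetful functor to complexes is a symmetric monoidal left Quillen functor which reflects weak equivalences.
\end{proof}

\subsection{Hopf modules and flatness}

Fix a Hopf algebra $H$ in degree $0$.

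\begin{definition}
Call a complex of $H$-modules flat if its terms are flat and tensoring with it over $H$ preserves acyclic complexes. Call a complex of $H$-bimodules biflat if it is flat on each side.
\end{definition}

Biflat complexes are closed under extensions, filtered colimits and $\ten_H$. The functor $\ten_H$ preserves quasi-isomorphisms between them. If $M$ is biflat and $\H^*M$ is free as a right module, then lifting a basis to cocycles gives a quasi-isomorphism $\H^*M\to M$ of flat complexes. Hence
\begin{equation}\label{kunneth}
\H^*(M\ten_HM')\cong\H^*M\ten_H\H^*M'
\end{equation}
for every complex $M'$ of left modules.

A Hopf bimodule is an $H$-bicomodule with an $H$-bimodule structure for which both coactions are bimodule maps. The fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Swe} gives an isomorphism $M\cong M^{\co H}\ten H$ of right modules, natural in the Hopf bimodule $M$, and similarly on the left. So Hopf bimodules are free on each side, and every complex of them is biflat. The use of this theorem along a coalgebra filtration goes back to Radford \cite{Rad}.

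\begin{lemma}\label{hopfmod}
Let $W$ be a non-negatively graded $H$-bimodule in $\cS$, with $\H^0W$ identified with $H$ as a coalgebra and as a bimodule. Let $N\subset W$ be a dg subcoalgebra and sub-bimodule containing $H$. Then $W$ and $W/N$ are biflat, and their cohomology groups are free on each side.
\end{lemma}
\begin{proof}
The action maps are coalgebra maps, so the terms $F^H_rW$ of \eqref{wedge} are sub-bimodules. Since \eqref{wedge} is a coalgebra filtration beginning with $H$, the comultiplication makes each $\mathrm{gr}_rW$ a complex of Hopf bimodules. We have $F^H_rN=N\cap F^H_rW$, so the induced filtration on $W/N$ has graded pieces $\mathrm{gr}_rW/\mathrm{gr}_rN$. These are again complexes of Hopf bimodules. Thus $W$ and $W/N$ are biflat.

The projection $\H^*W\to\H^0W=H$ is an $H$-bilinear map of graded coalgebras, so each $\H^iW$ is a Hopf bimodule. The same holds for $N$, and $\H^iN\to\H^iW$ is a map of Hopf bimodules. Its kernel and cokernel are therefore free on each side. By the long exact sequence, $\H^i(W/N)$ is an extension of such a kernel by such a cokernel, so is free on each side.
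\end{proof}

\subsection{Free extensions}

Let $R$ be either $k$ or $H$. When $\cO$ is the commutative operad, we assume that $H$ is commutative and that the two actions on each bimodule agree.

\begin{definition}
Take an $\cO$-algebra $N$ in $\cS$ under $R$, and a map $N\to W$ of $R$-bimodules in $\cS$. Let $N\langle W\rangle_R$ be the universal $\cO$-algebra in $\cS$ under $N$ equipped with an $R$-bimodule map from $W$ extending the map from $N$.
\end{definition}

This is a colimit of $\cO$-algebras in $\cS$. Its underlying dg algebra is the pushout of $N\leftarrow T_R(N)\to T_R(W)$, where $T_R$ is the tensor algebra over $R$, or the symmetric algebra in the commutative case. In particular, it is non-negatively graded if $N$ and $W$ are.

\begin{lemma}\label{filt}
Assume that $N\to W$ is injective, and that $N$ and $\bar W:=W/N$ are biflat over $R$. Then $N\langle W\rangle_R$ has a natural exhaustive filtration $N=G_0\subset G_1\subset\cdots$ with
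\[
G_r/G_{r-1}\cong(N\ten_R\bar W)^{\ten_Rr}\ten_RN,
\]
or $G_r/G_{r-1}\cong N\ten_R\Sym^r_R\bar W$ in the commutative case. The map $W\to N\langle W\rangle_R$ lands in $G_1$, and induces $w\mapsto1\ten w\ten1$ (respectively $1\ten w$) from $\bar W$ to $G_1/G_0$.
\end{lemma}
\begin{proof}
We use the filtration by the number of factors from $W$, constructed in the proof of \cite[Lemma 6.2]{SS}; its construction does not use symmetry of the tensor product. The term $G_r$ is a pushout of $G_{r-1}$ along
\[
Q_r\to(N\ten_RW)^{\ten_Rr}\ten_RN,
\]
where $Q_r$ is the colimit of the terms obtained by replacing at least one copy of $W$ with $N$. This map is an iterated pushout-product of injections of biflat complexes with biflat cokernels. So it is injective, with the stated cokernel.

In the commutative case, one takes the $r$-fold pushout-product of $N\to W$, passes to $\Sigma_r$-coinvariants and tensors with $N$ (see \cite[Appendix B]{Whi}). Taking coinvariants is exact in characteristic $0$, so the same argument applies.
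\end{proof}

The next lemma is a relative form of the rectification of algebras in \cite[Theorem 4.1.8.4]{HA}. It gives no control over degrees.

\begin{lemma}\label{strict}
Let $N$ be an $\cO$-algebra in $\cS$ which contains $H$ as a sub-bialgebra and is biflat over it. Then every morphism $N\to C$ in $\Alg_{\cO}(\cS_\infty)$ factors as an injection $N\to P$ of $\cO$-algebras in $\cS$, with $P/N$ biflat over $H$, followed by an equivalence $P\simeq C$.
\end{lemma}
\begin{proof}
By Proposition \ref{model}, the functor $\Alg_{\cO}(\cS_\infty)\to\Alg_{\cO}(\cD(k))$ is conservative and preserves colimits and free algebras. Its target is presented by the left proper model category of dg algebras, or of commutative dg algebras \cite[\S7.1.4]{HA}. Consequently $T_k(W)$ is the free $\cO$-algebra on $W$ in $\cS_\infty$. Likewise, sequential colimits of strict algebras, and the pushouts defining free extensions over $k$ along injections, remain colimits in $\Alg_{\cO}(\cS_\infty)$.

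Set $P_0=N$, and suppose given $P_n\to C$. Every object of $\cS$ is cofibrant, so the underlying morphism in $\cS_\infty$ factors as an injection $P_n\to W_n$ in $\cS$ followed by an equivalence $W_n\simeq C$. Put $P_{n+1}:=P_n\langle W_n\rangle_k$. By the previous paragraph, the maps from $P_n$ and $W_n$ extend to an algebra morphism $P_{n+1}\to C$.

Let $P=\varinjlim P_n$. The map $\H^*P_n\to\H^*P_{n+1}$ factors through $\H^*W_n\cong\H^*C$, so $P\to C$ is an equivalence. By Lemma \ref{filt} with $R=k$, the quotient $P_{n+1}/P_n$ is filtered by bimodules which on each side are tensor products of $P_n$ with a complex of vector spaces. Induction on $n$ shows that $P_n$ and $P_n/N$ are biflat over $H$, and hence so is $P/N$.
\end{proof}

\subsection{Removing the negative terms}

\begin{theorem}\label{rectify}
Let $H$ be a Hopf algebra in degree $0$, and $H\to C$ a morphism in $\Alg_{\cO}(\cS_\infty)$ inducing an isomorphism $H\cong\H^0C$. Assume that $\H^{<0}C=0$. Then there is an admissible dg Hopf algebra $N\supset H$ in non-negative degrees, commutative if $\cO$ is, with an equivalence $N\simeq C$ in $\Alg_{\cO}(\cS_\infty)$ under $H$.
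\end{theorem}
\begin{proof}
We construct non-negatively graded $\cO$-algebras $H=N_0\subset N_1\subset\cdots$ in $\cS$, with compatible morphisms $f_n\colon N_n\to C$, such that
\begin{enumerate}
\item[(i)] $f_n$ is bijective on $\H^0$ and injective on $\H^1$;
\item[(ii)] $f_{n+1}$ is surjective on $\H^*$, and the kernel of $\H^*f_n$ maps to zero in $\H^*N_{n+1}$.
\end{enumerate}
The given morphism $f_0$ satisfies (i). Suppose that $f_n$ has been constructed, and write $L=N_n$. By (i) we have $\H^0L=H$, so $L$ is biflat over $H$ by Lemma \ref{hopfmod}.

\emph{Truncation.} Use Lemma \ref{strict} to factor $f_n$ as $L\subset P\simeq C$, with $P/L$ biflat. The subcomplex $K=P^{<0}+dP^{-1}$ is acyclic. It is a coideal, because
\[
\Delta(P^{<0})\subset P^{<0}\ten P+P\ten P^{<0}
\]
and $\Delta$ is a chain map. It is an $H$-sub-bimodule, because $H$ consists of cocycles of degree $0$. So $W:=P/K$ is a non-negatively graded $H$-bimodule in $\cS$, and $P\to W$ is a quasi-isomorphism.

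The intersection $L\cap K=L^0\cap dP^{-1}$ is the kernel of $\H^0L\to\H^0P$, which is zero. Thus $L\to W$ is injective. Set $\bar W=W/L$ and $\bar L=L/H$. By Lemma \ref{hopfmod}, the complexes $L$, $\bar L$ and $\bar W$ are biflat, with cohomology free on each side. By (i), both $\bar L$ and $\bar W$ have cohomology in degrees $\ge1$.

\emph{Restoring the product.} Define $N_{n+1}:=L\langle W\rangle_H$, which is non-negatively graded. There are strict maps of $\cO$-algebras in $\cS$ under $L$,
\[
N_{n+1}\xleftarrow{\ q\ }L\langle P\rangle_H\xrightarrow{\ \pi\ }P,
\]
where $q$ is induced by $P\to W$ and $\pi$ by the identity of $P$. The map $P/L\to\bar W$ is a quasi-isomorphism of biflat complexes. So $q$ is a quasi-isomorphism on the graded pieces of Lemma \ref{filt}, and hence a quasi-isomorphism. In the commutative case we use here that $\Sym^r_H$ is naturally a summand of the $r$th tensor power. Let $f_{n+1}$ be $\pi q^{-1}$ followed by $P\simeq C$. It extends $f_n$.

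Since $\pi$ restricts to the identity on $P$, the composite $\H^*W\to\H^*N_{n+1}\to\H^*C$ is an isomorphism. This proves (ii), because $L\to N_{n+1}$ factors through $W$. The map $W\to N_{n+1}$ is injective by Lemma \ref{filt} and flatness of $\bar W$ and $\bar L$, so we also obtain
\[
\ker\H^*f_{n+1}\cong\H^*(N_{n+1}/W).
\]

\emph{The degree estimate.} By Lemma \ref{filt}, $N_{n+1}/W$ has an exhaustive filtration with graded pieces
\[
\bar W\ten_H\bar L,\qquad\bar L\ten_H\bar W\ten_HL,\qquad(L\ten_H\bar W)^{\ten_Hr}\ten_HL\quad(r\ge2).
\]
In the commutative case the pieces are $\bar L\ten_H\bar W$ and $L\ten_H\Sym^r_H\bar W$ for $r\ge2$. Each piece has at least two factors $\bar L$ or $\bar W$. By \eqref{kunneth}, its cohomology lies in degrees $\ge2$. Hence $f_{n+1}$ is bijective on $\H^0$ and $\H^1$, which gives (i) and completes the induction.

\emph{The antipode.} By (ii), the non-negatively graded dg bialgebra $N:=\bigcup_nN_n$ maps to $C$ by an equivalence, and $\H^0N=H$. To find an antipode we use Takeuchi's argument \cite[Lemma 5.2.10]{Mon}. Extend the antipode of $H$ to a linear map $s\colon N\to N$ of degree $0$. Let $1$ denote the unit for the convolution product $*$. The maps $1-s*\mathrm{id}$ and $1-\mathrm{id}*s$ vanish on $H$, so their $(r+1)$th convolution powers vanish on $F^H_rN$. Summing geometric series shows that $\mathrm{id}$ has a convolution inverse. This inverse is a chain map, being the inverse of a cocycle in the convolution dg algebra. The same argument for the opposite comultiplication shows that the antipode is bijective.
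\end{proof}

\section{Hearts of $t$-structures}\label{hearts}

\subsection{The truncation condition}

Take a triangulated dg category $\cT$ and a dg functor $\omega\colon\cT\to\per(k)$. Write $\bar\cT$ for the dg quotient of $\cT$ by the objects with $\omega X\simeq0$. The induced functor $\omega$ on $\bar\cT$ is conservative.

\begin{definition}
Say that $\omega$ admits truncations if every $X\in\cT$ receives a morphism $X'\to X$ in $\H^0\cT$ such that $\H^i\omega X'\to\H^i\omega X$ is bijective for $i\le0$ and $\H^i\omega X'=0$ for $i>0$.
\end{definition}

\begin{lemma}\label{trunc}
The functor $\omega$ admits truncations if and only if $\bar\cT$ has a bounded $t$-structure for which $\omega$ is $t$-exact.
\end{lemma}
\begin{proof}
Assume that $\omega$ admits truncations. Define $\bar\cT^{\le0}$ and $\bar\cT^{\ge1}$ by the degrees in which $\H^*\omega$ is non-zero. The cone of $X'\to X$ supplies the truncation triangle, and boundedness is clear.

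For orthogonality, the calculus of fractions reduces us to a morphism $f\colon X\to Y$ in $\H^0\cT$ with $X\in\bar\cT^{\le0}$ and $Y\in\bar\cT^{\ge1}$. Let $Z$ be its fibre and $Z'\to Z$ a truncation. Then $\omega Z'\to\omega X$ is a quasi-isomorphism and $Z'\to X\to Y$ is zero, so $f$ vanishes in the quotient.

Conversely, represent $\tau^{\le0}X\to X$ in the quotient by a fraction $\tau^{\le0}X\leftarrow X'\to X$. Then $X'\to X$ is a truncation.
\end{proof}

\subsection{Comonadicity}\label{comonadic}

In this subsection, $\cT$ has a bounded $t$-structure with heart $\cH$, and $\omega$ is $t$-exact and conservative. Then $\omega$ is exact and faithful on $\cH$, so objects of $\cH$ have finite length.

By \cite[Proposition 2.13]{AGH}, $\cD(\cT)=\mathrm{Ind}(\cT)$ has a $t$-structure with $\cD(\cT)^{\le0}=\mathrm{Ind}(\cT^{\le0})$, $\cD(\cT)^{\ge0}=\mathrm{Ind}(\cT^{\ge0})$ and heart $\mathrm{Ind}(\cH)$. Write $\cD^+(\cT)=\bigcup_n\cD(\cT)^{\ge n}$. The extension $\omega\colon\cD(\cT)\to\cD(k)$ is $t$-exact and preserves compact objects. So its right adjoint $\omega_*$ is left $t$-exact and preserves colimits. Set
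\[
E:=\omega_*k\in\cD(\cT)^{\ge0}.
\]
As a module, $E$ is $\omega^{\vee}$. Thus $\omega E\simeq\omega^{\vee}\ten^{\oL}_{\cT}\omega$, and this has no cohomology in negative degrees.

\begin{proposition}\label{bb}
The functor $\omega$ is conservative on $\cD^+(\cT)$. Suppose that $C$ is a coalgebra in $\cD(k)$, and that $\Phi\colon\cD(\cT)\to\coMod(C)$ lifts $\omega$. If the comodule map $\Phi E\to C$ adjoint to the counit $\omega E\to k$ is an equivalence, then $\Phi$ restricts to an equivalence $\cT\simeq\coMod^{\fd}(C)$.
\end{proposition}
\begin{proof}
Every object of $\mathrm{Ind}(\cH)$ is the union of its subobjects from $\cH$. So it is zero if $\omega$ kills it, and it lies in $\cH$ if $\omega$ sends it to a finite-dimensional space. Also $\bigcap_n\cD(\cT)^{\ge n}=0$, because $\cD(\cT)$ is generated by bounded objects. It follows that $\omega$ is conservative on $\cD^+(\cT)$, and that an object $M\in\cD^+(\cT)$ lies in $\cT$ exactly when $\H^*\omega M$ is finite-dimensional.

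For a cosimplicial object of $\cD(\cT)^{\ge0}$, the fibre of $\Tot\to\Tot_m$ lies in $\cD(\cT)^{\ge m+1}$. The same is true in $\cD(k)$. Since $\omega$ is $t$-exact and commutes with the finite limit $\Tot_m$, it preserves such totalisations. By the Barr--Beck theorem \cite[Theorem 4.7.3.5]{HA}, $\omega\colon\cD(\cT)^{\ge0}\to\cD(k)^{\ge0}$ is comonadic.

As $C\simeq\omega E$ lies in $\cD(k)^{\ge0}$, the forgetful functor on $\coMod^{\ge0}(C)$ is also comonadic, with right adjoint $-\ten C$. The map of comonads $\omega\omega_*V\to V\ten C$ induced by $\Phi$ is an equivalence for $V=k$. It is therefore an equivalence for all $V$, since both sides preserve colimits on $\cD(k)$. Thus $\Phi\colon\cD(\cT)^{\ge0}\to\coMod^{\ge0}(C)$ is an equivalence. Now shift, and restrict to objects with finite-dimensional cohomology.
\end{proof}

Let $\cK:=\cT\times_{\per(k)}\FDVect$, the fibre product in $\Dg$. This is the full dg subcategory of $\cT$ on the heart, so $\H^0\cK=\cH$, $\H^{<0}\cK=0$ and $\cD(\cK)\simeq\cD(\cT)$. By Lemma \ref{slice}, we may regard $(\cK,\omega)$ as an object of $\cP_\infty$. It is an $\cO$-algebra there if $\cT$ and $\omega$ are $\cO$-monoidal, and then $C(\cK,\omega)$ is an $\cO$-algebra in $\cS_\infty$.

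\begin{proposition}\label{hzero}
Suppose that $\cT$ and $\omega$ are $\cO$-monoidal and that $\cT$ is rigid. Then $H:=\omega^{\vee}\ten_{\cH}\omega$ is a Hopf algebra, and there is a morphism $H\to C(\cK,\omega)$ in $\Alg_{\cO}(\cS_\infty)$ inducing an isomorphism on $\H^0$.
\end{proposition}
\begin{proof}
Applying $\tau^{\le0}$ to morphism complexes is a lax symmetric monoidal endofunctor of $\cP$ preserving weak equivalences. The coalgebra $C(\tau^{\le0}\cK,\omega)$ is concentrated in degrees $\le0$, and its $\H^0$ is $\omega^{\vee}\ten_{\H^0\cK}\omega$. We therefore have monoidal transformations
\[
\omega^{\vee}\ten_{\H^0\cK}\omega\xleftarrow{\ a\ }C(\tau^{\le0}\cK,\omega)\xrightarrow{\ b\ }C(\cK,\omega)
\]
of lax symmetric monoidal functors $\cP\to\cS$, all preserving weak equivalences. Evaluating on our $\cO$-algebra gives a diagram in $\Alg_{\cO}(\cS_\infty)$.

The left-hand functor takes values in the ordinary category of coalgebras, so its value is a strict bialgebra, namely the classical Tannakian dual $H$ of $(\cH,\omega)$. Since $\omega$ preserves duals and detects the heart, $\cH$ is rigid. So $H$ is a Hopf algebra by \cite[Theorem 5.4.1]{EGNO}.

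The functor $\tau^{\le0}\cK\to\cH$ is a quasi-equivalence, so the middle term computes $\mathrm{Tor}^{\cH}_*(\omega^{\vee},\omega)$. The exact functor $\omega^{\vee}$ on the abelian category $\cH$ is a filtered colimit of representables, hence flat. Thus $a$ is a quasi-isomorphism.

As $E\in\cD(\cT)^{\ge0}$, its cohomology object $\cH^0E\in\mathrm{Ind}(\cH)$ represents the functor $X\mapsto\mathrm{Hom}(X,E)=(\omega X)^{\vee}$ on $\cH$. By $t$-exactness,
\[
\H^0C(\cK,\omega)=\H^0\omega E=\omega(\cH^0E)=\omega^{\vee}\ten_{\cH}\omega .
\]
Under this identification, $\xi\ten v\in(\omega X)^{\vee}\ten\omega X$ corresponds to the image of $v$ under the morphism $\xi\colon X\to E$. That image is the class of the word $\xi\ten v$ of length zero, so $ba^{-1}$ is an isomorphism on $\H^0$.
\end{proof}

\subsection{Tannakian comparison}

\begin{theorem}\label{main}
Take a triangulated dg category $\cT$ over any field $k$, and a dg functor $\omega\colon\cT\to\per(k)$.
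\begin{enumerate}
\item The functor $\omega$ admits truncations if and only if there is a non-negatively graded admissible dg coalgebra $N$ with an equivalence $\bar\cT\simeq\cD_{\fd}(N)$ identifying $\omega$ with the forgetful functor. In that case $N\simeq\omega^{\vee}\ten^{\oL}_{\cT}\omega$, and there are induced equivalences
\[
\cD(\bar\cT)\simeq\cD^{\co}(N),\qquad\cD^+(\bar\cT)\simeq\cD^+(N),\qquad\cD(\cT)/\ker\omega\simeq\cD(N).
\]
\item Suppose that $\cT$ and $\omega$ are monoidal, and that $\omega$ admits truncations. Then $\bar\cT$ is rigid if and only if $N$ can be chosen to be a dg Hopf algebra, with the equivalences and the identification of $\omega$ all monoidal.
\item Suppose in addition that $\bar\cT$ is rigid, that $k$ has characteristic $0$, and that $\cT$ and $\omega$ are symmetric monoidal. Then $N$ can be chosen commutative, with the equivalences symmetric monoidal.
\end{enumerate}
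\end{theorem}
\begin{proof}
The ``if'' statements follow from Lemmas \ref{fdlemma} and \ref{trunc}.

Assume that $\omega$ admits truncations. By Lemma \ref{trunc}, $\bar\cT$ has a bounded $t$-structure, so is idempotent-complete \cite{LC}. In (2) and (3), the kernel of $\omega$ is a two-sided tensor ideal, so the monoidal structures descend to $\bar\cT$. The functor $\cD(\cT)\to\cD(\bar\cT)$ is a localisation through which $\omega$ factors. Therefore replacing $\cT$ with $\bar\cT$ changes neither $\cD(\cT)/\ker\omega$ nor $\omega\omega_*k\simeq\omega^{\vee}\ten^{\oL}_{\cT}\omega$. We may thus assume that $\cT=\bar\cT$, as in \S\ref{comonadic}.

Set $C=C(\cK,\omega)$, so $\H^{<0}C=0$. In (1), take $N:=\tau^{\ge0}C$. As in the proof of Theorem \ref{rectify}, this is a quotient dg coalgebra, and $C\to N$ is a quasi-isomorphism. In (2) and (3), apply Theorem \ref{rectify} to the morphism of Proposition \ref{hzero}. This gives a dg Hopf algebra $N$, commutative in (3), with $N\simeq C$ in $\Alg_{\cO}(\cS_\infty)$. In each case we obtain an equivalence $\coMod(C)\simeq\coMod(N)$ over $\cD(k)$, which is $\cO$-monoidal in (2) and (3).

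We now apply Proposition \ref{bb} twice. For $\Phi=B(-,\cK,\omega)$, we have $\Phi E=B(\omega^{\vee},\cK,\omega)=C$, and the map adjoint to the counit is the identity. For the functor $\cD^{\co}(N)\to\coMod(N)$, Lemma \ref{fdlemma} puts us in the setting of \S\ref{comonadic}, and $E=N$ by (a), so the hypothesis holds again. This gives $k$-linear equivalences
\[
\cT\simeq\coMod^{\fd}(C)\simeq\coMod^{\fd}(N)\simeq\cD_{\fd}(N)
\]
over $\per(k)$. In (2) and (3) they are $\cO$-monoidal, the first by Proposition \ref{phi}.

Passing to ind-objects gives $\cD(\cT)\simeq\cD^{\co}(N)$, and dividing by the kernel of $\omega$ gives $\cD(\cT)/\ker\omega\simeq\cD(N)$. It remains to compare the objects which are bounded below. A dg comodule in degrees $\ge0$ is right orthogonal to $\cD_{\fd}(N)^{\le-1}$ by (c), so lies in $\cD(\cT)^{\ge0}$. Conversely, if a dg comodule $M$ lies in $\cD(\cT)^{\ge0}$, then $M\to\tau^{\ge0}M$ is a quasi-isomorphism between objects of $\cD(\cT)^{\ge0}$. It is an equivalence there, by the first statement of Proposition \ref{bb}. So $\cD^+(\cT)\simeq\cD^+(N)$.
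\end{proof}

\subsection{Comparison with Pridham}\label{cfpridham}

Take $(\cA,\omega)$ as in \cite[Corollary 2.19]{P2}. Thus $\H^0\cA$ is semisimple abelian, $\H^{<0}\cA=0$, and $\H^*\omega X$ is finite-dimensional and concentrated in degree $0$ for $X\in\cA$.

Every morphism of $\H^0\cA$ is a split epimorphism followed by a split monomorphism, so $\H^0\cA$ is an admissible abelian subcategory of $\cT:=\per(\cA)$ in the sense of \cite{BBD}. By \cite[1.3.13--14]{BBD}, its closure under extensions is the heart of a bounded $t$-structure on $\cT$. The functor $\omega$ is $t$-exact, so it admits truncations, and it is conservative if $\H^0\omega$ is faithful.

Theorem \ref{main}(1) therefore gives \cite[Corollary 2.19]{P2}, together with the equivalences of \cite[Propositions 2.7 and 2.9]{P2}. If $\cA$ is a rigid tensor dg category in characteristic $0$ and $\omega$ is a quasi-strong tensor functor, then Theorem \ref{main}(3) gives the commutative dg Hopf algebra and tensor equivalences of \cite[Corollary 2.29]{P2}. The following examples lie outside the scope of that corollary.

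\begin{example}
Let $B$ be any Hopf algebra over $k$. Take a Serre subcategory of its finite-dimensional comodules which contains the unit and is closed under tensor products and duals. Let $\cT\subset\cD_{\fd}(B)$ consist of the complexes with cohomology in this subcategory. Then $\cT$ is rigid and closed under truncation, so it is monoidally equivalent to $\cD_{\fd}(N)$ for a non-negatively graded dg Hopf algebra $N$. There need be no braiding, and the semisimple comodules need not be closed under tensor products.
\end{example}

\begin{example}\label{charp}
Theorem \ref{main}(3) fails in every characteristic $p>0$. Take $k=\mathbb{F}_p$, let $A$ be the $E_\infty$-algebra of cochains on the $2$-sphere, and let $\cT=\per(A)$. A basepoint gives a symmetric monoidal functor $\omega=-\ten^{\oL}_Ak$. The category $\cT$ is rigid. Since $\H^{<0}A=0$ and $\H^0A=k$, the discussion above shows that $\omega$ is conservative and admits truncations. So Theorem \ref{main}(2) applies.

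Suppose that there were a commutative dg Hopf algebra $N$ with a symmetric monoidal equivalence $\cT\simeq\cD_{\fd}(N)$ over $\per(k)$. Computing $\omega\omega_*k$ on both sides would give equivalences of $E_\infty$-algebras
\[
N\simeq k\ten^{\oL}_Ak\simeq C^*(\Omega S^2,\mathbb{F}_p),
\]
the second by the Eilenberg--Moore theorem (see \cite{Man}). The Steenrod operation $P^0$ is the identity on $\H^1(\Omega S^2,\mathbb{F}_p)\ne0$.

For a cocycle $x$ of degree $1$, however, $P^0x$ is a multiple of the image of $e_{p-1}\ten x^{\ten p}$. Here $e_{p-1}$ is the generator in homological degree $p-1>0$ of the standard free resolution of $k$ over $k[\mathbb{Z}/p]$ \cite{May}. In a strictly commutative dg algebra the structure map factors through the augmentation of that resolution, so this image is zero. This is a contradiction.
\end{example}

\begin{remark}
Rigidity is used only to know that $\H^0C$ is a Hopf algebra, which enters through Lemma \ref{hopfmod} and the construction of the antipode. Without it, Lemma \ref{strict} with $N=H=k$ still gives a strict dg bialgebra model for $C$, but that model may have terms in negative degrees. We do not know whether they can always be removed.
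\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[AGH]{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bek]{Bek} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[Coh]{Coh} L. Cohn, \emph{Differential graded categories are $k$-linear stable infinity categories}, arXiv:1308.2587.

\bibitem[Don]{Don} M. Doni, \emph{$k$-linear Morita theory}, arXiv:2406.15895.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem[GG]{GG} E. Getzler and P. Goerss, \emph{A model category structure for differential graded coalgebras}, preprint, 1999.

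\bibitem[Iwa]{Iwa} I. Iwanari, \emph{Tannakization in derived algebraic geometry}, J. K-Theory 14 (2014).

\bibitem[JFR]{JFR} T. Johnson-Freyd and D. Reutter, \emph{How to build a Hopf algebra}, arXiv:2508.16787.

\bibitem[JS]{JS} A. Joyal and R. Street, \emph{An introduction to Tannaka duality and quantum groups}, Lecture Notes in Math. 1488, Springer, 1991.

\bibitem[LC]{LC} J. Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra 310 (2007).

\bibitem[Lu1]{DAG8} J. Lurie, \emph{Derived algebraic geometry VIII: quasi-coherent sheaves and Tannaka duality theorems}, 2011.

\bibitem[Lu2]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man]{Man} M. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).

\bibitem[May]{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, Lecture Notes in Math. 168, Springer, 1970.

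\bibitem[Mon]{Mon} S. Montgomery, \emph{Hopf algebras and their actions on rings}, American Mathematical Society, 1993.

\bibitem[MS]{MS} J. Mundinger and S. Sahai, \emph{Tannakian reconstruction in derived algebraic geometry}, arXiv:2608.00999.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[NT]{NT} J. Nuiten and B. To\"en, \emph{$\Theta$-categories and Tannakian duality}, arXiv:2508.03145.

\bibitem[PRY]{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Pos]{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[Pr1]{P1} J. P. Pridham, \emph{Tannaka duality for enhanced triangulated categories I: reconstruction}, arXiv:1812.10822.

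\bibitem[Pr2]{P2} J. P. Pridham, \emph{Tannaka duality for enhanced triangulated categories II: $t$-structures and homotopy types}, arXiv:1309.0637.

\bibitem[Rad]{Rad} D. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra 45 (1977).

\bibitem[SS]{SS} S. Schwede and B. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000).

\bibitem[Swe]{Swe} M. Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\bibitem[Wal]{Wal} J. Wallbridge, \emph{Tannaka duality over ring spectra}, arXiv:1204.5787.

\bibitem[Whi]{Whi} D. White, \emph{Model structures on commutative monoids in general model categories}, J. Pure Appl. Algebra 221 (2017).

\end{thebibliography}

\end{document}
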